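# Nilpotent Superfields and the Exit from Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend supergravity inflation with a nilpotent superfield beyond the end of inflation. The constraint $S^2=0$ is singular when $F^S=0$. In models with $W=Sf(\Phi)$ and a supersymmetric vacuum, this happens twice in every inflaton oscillation. We replace it by a manifestly supersymmetric constraint which removes only the sgoldstino and is regular on every expanding flat FLRW solution, for any Kähler potential and superpotential. For $W=Sf(\Phi)$ the new theory coincides with the nilpotent one during inflation, and its strong coupling scale is set by the total energy density at all times. With two chiral multiplets it is singular only where a supersymmetry is unbroken. We prove that no replacement of the sgoldstino by a non-derivative fermion bilinear has a larger domain. We also show that the large curvature limit behind the known quintic constraints has a divergent four-fermion interaction, except on two branches. One is the nilpotent branch. The other is regular at $F^S=0$, and we realize it in supergravity, to all orders in the fermions, by three cubic constraints.

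## 1 Introduction

Many inflationary models of N=1 supergravity contain an inflaton multiplet $\Phi$ and a stabilizer $S$, with

$$K=K(\Phi,\bar\Phi;S\bar S),\qquad W=Sf(\Phi),\tag{1.1}$$

$$\Phi=\phi+\sqrt2\,\theta\chi+\theta^2F^\Phi,\qquad S=s+\sqrt2\,\theta G+\theta^2F^S .\tag{1.2}$$

Ferrara, Kallosh and Linde [1], extending [2], proposed to make $S$ nilpotent in all of these models. The constraint is solved by [3]

$$S^2=0\qquad\Rightarrow\qquad s=\frac{G^2}{2F^S},\tag{1.3}$$

so the sgoldstino $s$ needs no stabilization. The bosonic action is the standard one at $s=0$, with $F^\Phi=0$ and

$$V=K_{S\bar S}|F^S|^2=e^KK^{S\bar S}|f|^2 .\tag{1.4}$$

The difficulty comes after inflation. If $V$ vanishes at its minimum, $F^S$ passes through zero twice in each oscillation, and (1.3) is singular there. It was suggested in [1] that the goldstino decouples in this limit. Later work instead changed the models so that $F^S$ never vanishes [4, 5]. The complete fermionic actions [6] assume $F^S\neq0$, and so does the recent construction of models with arbitrary potentials [7].

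Supersymmetry is still broken when $F^S=0$, by the kinetic energy of the inflaton [8]. This fact underlies the effective theories of [9]. It also makes the cubic constraint on a single chiral superfield [10] regular during oscillations [11].

The work closest to ours is by Aoki and Terada [12], who applied this idea to the models (1.1). They added three quartic terms to $K$ and solved the scalar field equations at large curvature. The sgoldstino and the inflaton partner then become fermion bilinears with the kinetic energy in their denominators, and they obey quintic constraints. As in [13], the bilinears depend on ratios of the quartic couplings, so the constraints alone do not define the theory. The denominators also vanish on hypersurfaces when the inflaton gradient is spacelike. We will find that, for generic ratios, the action has no large curvature limit at all.

Our aim is a constraint that defines the theory by itself and holds on the largest possible domain. We will use

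$$\Lambda^2\bar\Lambda^2\,S=0,\tag{1.5}$$

where $\Lambda$ is a spinor superfield made of the fermions already present. Composite goldstinos are familiar from [14], and constraints of this form with a fixed goldstino multiplet from [15]. The new ingredient is a choice of $\Lambda$ that moves from $G$ to the inflatino as the source of supersymmetry breaking changes. It gives an exact continuation of the theory of [1] through the zeros of $F^S$, and we show that its domain cannot be enlarged.

In sec. 2 we solve (1.5) in supergravity and give the action. In sec. 3 we determine where the sgoldstino can be removed. Sec. 4 applies the results to the exit from inflation. In sec. 5 we classify the quartic stabilizing terms that have a finite large curvature limit, and construct the new limit exactly. Sec. 6 contains a summary and the limitations of our results.

## 2 Supergravity with a Generalized Nilpotent Constraint

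We use the conventions of [16], with signature $(-+++)$ and $M_P=1$. Consider off-shell supergravity with $N$ chiral multiplets $(z^i,\chi^i,F^i)$, one of which is $S$. The conformal compensator is gauge-fixed. Fermionic quantities are expanded in powers of the fermions, and "nonzero" always refers to the purely bosonic term.

Up to terms bilinear in the fermions, each multiplet transforms as

$$\delta z=\sqrt2\,\epsilon\chi,\qquad \delta\begin{pmatrix}\chi\\ \bar\chi\end{pmatrix}=\sqrt2\,M\begin{pmatrix}\epsilon\\ \bar\epsilon\end{pmatrix},\qquad M=\begin{pmatrix}F& i\sigma\cdot v\\ i\bar\sigma\cdot\bar v&\bar F\end{pmatrix},\tag{2.1}$$

where $v_\mu$ is the supercovariant derivative of $z$. Whenever a spinor is multiplied by such a matrix, its four-component Majorana form is understood. We have

$$\Delta\equiv\det M=\det\big(|F|^2+\sigma\cdot v\,\bar\sigma\cdot\bar v\big)=|F|^4-2|F|^2\,v\cdot\bar v+v^2\bar v^2 .\tag{2.2}$$

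This combination is known from higher-derivative chiral actions [17]. On a homogeneous background,

$$M^\dagger M=\big(|F|^2+|\dot z|^2\big)\mathbb 1,\qquad \Delta=\big(|F|^2+|\dot z|^2\big)^2 .\tag{2.3}$$

### 2.1 The constraint and its solution

Every supercovariant field $q$ is the first component of a superfield $e^{\delta_\theta}q$, where $\delta_\theta$ is the supersymmetry transformation with parameter $\theta$. Covariant fields transform without derivatives of the parameter. At each point $x$, this superfield is therefore a polynomial of degree four in $\theta,\bar\theta$. Its value at $\theta=\epsilon(x)$ is the value of $q$ after a finite local supersymmetry transformation.

Take a spinor

$$\lambda=\sum_iA_i\chi^i ,\tag{2.4}$$

where the $A_i$ are Lorentz covariant functions of $z,v,F$ that preserve the Majorana condition. Its superfield is

$$\Lambda(\theta)=\lambda+\sqrt2\,\mathcal M\theta+O(\theta^2),\qquad \mathcal M=\sum_iA_iM_i+\text{fermionic terms}.\tag{2.5}$$

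We call a configuration *regular* if $\det\mathcal M\ne0$.

On a regular configuration, the equation $\Lambda(\theta_*)=0$ has a unique solution. It is found by iterating $\theta_*=-(\sqrt2\mathcal M)^{-1}\big(\lambda+O(\theta_*^2)\big)$. Each step adds a power of $\lambda$, so the iteration terminates. The gauge $\lambda=0$ can thus always be reached, and it fixes local supersymmetry completely.

In this gauge each component of $\Lambda$ starts at first order in $\theta$. The product of all four components is then exactly $\Lambda^2\bar\Lambda^2=4\det\mathcal M\,\theta^2\bar\theta^2$, and

$$\Lambda^2\bar\Lambda^2S=4\det\mathcal M\;s\;\theta^2\bar\theta^2 .\tag{2.6}$$

*On regular configurations, the constraint (1.5) says that $s=0$ in the gauge $\lambda=0$. It places no condition on any other field.*

In a general gauge the constraint reads $S(\theta_*)=0$. This determines $s$ order by order in the fermions:

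$$s=\xi G-\tfrac12F^S\xi^2+\text{quartic and higher terms},\qquad \xi\equiv\mathcal M^{-1}\lambda .\tag{2.7}$$

The only denominator introduced at any order is $\det\mathcal M$.

For $\lambda=G$, regularity means $F^S\neq0$. In the gauge $G=0$, the condition $S^2=0$ requires $sF^S=0$, and it holds if $s=0$. Hence (1.5) with $\lambda=G$ is equivalent to the nilpotent constraint. As a check, $\xi=G/F^S$ in (2.7) gives (1.3).

### 2.2 The action

Let $\mathcal N=-3X^0\bar X^0e^{-K/3}$ and $\mathcal W=(X^0)^3W$ be the usual superconformal functions, with compensator $X^0$ [18]. We add an unconstrained complex Lagrange multiplier superfield $\Gamma$:

$$[\mathcal N]_D+[\mathcal W]_F+\Big([\Gamma\,\Lambda^2\bar\Lambda^2S]_D+\text{h.c.}\Big).\tag{2.8}$$

This action is manifestly supersymmetric. In the gauge $\lambda=0$ the last term is $4\gamma s\det\mathcal M+\text{h.c.}$, where $\gamma$ is the first component of $\Gamma$. The $\gamma$ equation gives $s=0$, and the $s$ equation only determines $\gamma$. The contribution of this term to every other field equation vanishes at $s=0$.

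*The complete action, to all orders in the fermions, is therefore the standard off-shell action at $s=0$ and $\lambda=0$.* The rule of [1] for the bosonic action is unchanged.

If the $A_i$ depend only on the scalars, the gauge condition does not involve the auxiliary fields. These can then be eliminated as usual, and

$$\mathcal L=\mathcal L_{\rm standard}\big|_{s=0,\ \lambda=0},\tag{2.9}$$

where $\mathcal L_{\rm standard}$ is the on-shell two-derivative Lagrangian in chapter 18 of [18]. For more general $A_i$, the auxiliary fields are eliminated order by order in the fermions.

## 3 Where the Sgoldstino Can Be Removed

### 3.1 An obstruction

Suppose that some supersymmetric constraint, not necessarily (1.5), replaces $s$ by a local supercovariant expression

$$s=\tfrac12\,\mathcal Q(\Psi,\Psi)+\text{higher orders in the fermions}.\tag{3.1}$$

Here $\Psi=(\chi^i,\bar\chi^i)$ collects the undifferentiated matter fermions, including $G$. The bilinear form $\mathcal Q$ may depend on the bosonic fields and on any of their derivatives. The solutions (1.3) and (2.7), and those of [12, 13], all have this form.

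The variation of (3.1) must be $\sqrt2\,\epsilon G$. At first order in the fermions, this requires

$$\mathcal Q(\Psi,\mathbb M\epsilon)=\epsilon G\quad\text{for all }\Psi,\epsilon,\qquad \mathbb M\epsilon\equiv(M_1\epsilon,\dots,M_N\epsilon).\tag{3.2}$$

We say that a supersymmetry is unbroken at a point if $\mathbb M\epsilon=0$ there for some $\epsilon\neq0$. For such an $\epsilon$, eq. (3.2) would give $\epsilon G=0$ for every $G$, which is impossible.

*No replacement (3.1) has finite coefficients at a point where a supersymmetry is unbroken.*

Eq. (3.2) also gives a bound. Take a homogeneous background of (1.1), with

$$\rho=V+X,\qquad X=K_{\Phi\bar\Phi}|\dot\phi|^2 .\tag{3.3}$$

Normalize both multiplets canonically and evaluate $\mathcal Q$ on commuting test spinors. By (2.3), $|\mathbb M\epsilon|=\sqrt\rho\,|\epsilon|$. Choosing $\chi=0$ and $|\epsilon G|=|\epsilon||G|$, we obtain

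$$\|\mathcal Q\|\equiv\sup\frac{|\mathcal Q(\Psi,\Psi')|}{|\Psi|\,|\Psi'|}\ \geq\ \frac1{\sqrt\rho}.\tag{3.4}$$

The nilpotent constraint has $\|\mathcal Q\|=1/\sqrt V$, which is nearly optimal during slow roll and diverges at the minimum.

### 3.2 A constraint with the maximal domain

Define, with no sum over $i$,

$$d_i=(K_{i\bar i})^2\Delta_i,\qquad x_i=\frac{d_i^2}{\sum_jd_j^2}.\tag{3.5}$$

Choose a smooth function $h(x)$ which vanishes for $x\le1/(N+1)$ and is positive for larger $x$. We take

$$\lambda=\sum_iw_i\,M_i^{-1}\chi^i,\qquad w_i=\frac{h(x_i)}{\sum_jh(x_j)} .\tag{3.6}$$

At least one $x_j$ is $1/N$ or larger, so the denominator of $w_i$ is positive. Each $w_i$ vanishes in a neighborhood of the zeros of $\Delta_i$. Thus $\lambda$ is smooth unless all the $\Delta_i$ vanish together. Since $\sum_iw_i=1$, we have $\mathcal M=\mathbb 1$ up to fermionic terms.

*The constraint (1.5) with the choice (3.6) is regular wherever at least one $\Delta_i$ is nonzero.* This has three consequences.

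1. **It is regular on every flat FLRW solution with $H\ne0$, for any $N$, $K$ and $W$.** The Friedmann equation and the formula $V=K_{i\bar j}F^i\bar F^{\bar j}-3m_{3/2}^2$ give [8]

$$K_{i\bar j}\big(F^i\bar F^{\bar j}+\dot z^i\dot{\bar z}^{\bar j}\big)=3\big(H^2+m_{3/2}^2\big)>0 .\tag{3.7}$$

   Some $F^i$ or $\dot z^i$ is therefore nonzero, and then $\Delta_i>0$ by (2.3).

2. **For $N=2$ its domain is maximal, on arbitrary inhomogeneous backgrounds.** The bosonic part of $s$ vanishes identically, so $M_S$ is invertible if $F^S\neq0$ and is zero otherwise. The constraint fails only if $M_S=0$ and $\det M_\Phi=0$. But then $M_\Phi$ has a null vector, a supersymmetry is unbroken, and sec. 3.1 excludes every replacement (3.1). For a real inflaton in (1.1), this happens only where

$$f(\phi)=0\quad\text{and}\quad\partial_\mu\phi\,\partial^\mu\phi=0\tag{3.8}$$

   hold simultaneously.

3. **For the models (1.1) it is exactly $S^2=0$ during inflation.** On a homogeneous solution $d_\Phi=X^2$ and $d_S=V^2$. Inflation requires $-\dot H/H^2=3X/\rho<1$, that is, $X<V/2$. This gives $x_\Phi<1/17$, well below the threshold $1/3$. So $w_\Phi$ vanishes in an open neighborhood of the inflationary trajectory. There $\lambda=M_S^{-1}G$, and the gauge $\lambda=0$ is the gauge $G=0$. The two theories agree to all orders in the fermions.

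The bound (3.4) is also attained, up to a numerical factor. For $N=2$, the condition $w_S\neq0$ implies $2V^4>X^4$, and hence $V>\rho/3$. Similarly, $w_\Phi\ne0$ implies $X>\rho/3$. From (2.3) and (3.6) we get $|\xi|\le\sqrt{3/\rho}\,|\Psi|$. By (2.7),

$$\mathcal Q(\Psi,\Psi')=\xi G'+\xi'G-F^S\xi\xi' ,$$

and with $|F^S|\le\sqrt\rho$ we find

$$\frac1{\sqrt\rho}\le\|\mathcal Q\|\le\frac{3+2\sqrt3}{\sqrt\rho}.\tag{3.9}$$

## 4 New Cosmological Models

### 4.1 A simple choice for $W=Sf(\Phi)$

For nearly homogeneous cosmology one may give up properties 2 and 3 in exchange for a simpler action. We take

$$\lambda=K_{S\bar S}^{1/2}\,G+K_{\Phi\bar\Phi}^{1/2}\,\chi .\tag{4.1}$$

Since $F^\Phi=0$ and $\dot s=0$, the matrix $\mathcal M$ has the form (2.1) with $F=K_{S\bar S}^{1/2}F^S$ and $v=K_{\Phi\bar\Phi}^{1/2}\partial\phi$. On every homogeneous solution,

$$\det\mathcal M=(V+X)^2=\rho^2 .\tag{4.2}$$

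In an expanding universe $\dot\rho=-6HX\geq-6H\rho$, so $\rho$ cannot reach zero in a finite time. The constraint is regular during inflation, oscillations and kination.

The complete action is (2.9). For chaotic inflation, with $K=-\frac12(\Phi-\bar\Phi)^2+S\bar S$, one sets

$$s=0,\qquad G=-\chi\tag{4.3}$$

in the standard Lagrangian. For the attractor models of [1], with $K=-3\alpha\log(\Phi+\bar\Phi-S\bar S)$, which include the Starobinsky model, one sets

$$s=0,\qquad G=-\frac{\chi}{\sqrt{\phi+\bar\phi}} .\tag{4.4}$$

These actions have no inverse powers of $f$.

For (1.1), the on-shell bosonic action of the unconstrained theory has no term linear in $s$. The substitution (2.7), and the resulting shifts of the auxiliary fields, therefore first change the action at fourth order in the fermions.

*For every regular choice of $\lambda$, the quadratic fermion action is that of the unconstrained theory on the background $s=0$.* The known results for that action apply directly. In particular, on real trajectories with $H\neq0$, the coupled helicity-1/2 modes have positive norm and unit characteristic speeds [8, 19].

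### 4.2 Exit from inflation

To compare the four-fermion interactions, we take the rigid limit with a canonical Kähler metric. The terms that contain $s$ or $F^\Phi$ are

$$-|\partial s|^2+|F^\Phi|^2+\big(f'sF^\Phi-\tfrac12f''s\chi^2+\text{h.c.}\big).$$

Eliminating $F^\Phi$ gives, at fourth order,

$$\mathcal L_4=-|\partial s|^2-|f'|^2|s|^2-\tfrac12\big(f''s\,\chi^2+\text{h.c.}\big),\tag{4.5}$$

with $s$ given by the bilinear in (2.7). Near a generic minimum $f=m\Phi$, and

$$\phi=\frac{\sqrt\rho}{m}\sin mt,\qquad F^S=-\sqrt\rho\,\sin mt .\tag{4.6}$$

At quadratic order, $G$ and $\chi$ form a free Dirac fermion of mass $m$.

For the nilpotent constraint, the leading term near $t=0$ is $\mathcal L_4\simeq G^2\bar G^2/(4\rho m^2t^4)$. Therefore

$$\int_{|t|>\delta}d^4x\,\mathcal L_4\simeq\frac1{6\rho m^2\delta^3}\int d^3x\;G^2\bar G^2\Big|_{t=0}.\tag{4.7}$$

The solutions of the Dirac equation do not vanish at $t=0$, so this operator has nonzero matrix elements between two-particle states. The tree amplitude diverges as $\delta^{-3}$. The decoupling suggested in [1] keeps $G/f$ fixed as $f\to0$, and generic solutions do not behave in this way.

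For the choice (4.1) we have instead

$$\xi=-\frac1{\sqrt\rho}\Big[\sin mt\,(G+\chi)+i\cos mt\;\sigma^0(\bar G+\bar\chi)\Big],\qquad s=\xi G+\tfrac12\sqrt\rho\,\sin mt\;\xi^2 .\tag{4.8}$$

Every coefficient in $\mathcal L_4$ is $1/\rho$ times a trigonometric polynomial in $mt$, with the appropriate power of $m$. For (3.6), the polynomials are replaced by smooth periodic functions.

At energies $E\gtrsim m$, the four-fermion vertices are thus $O(E^4/\rho)$ *uniformly over the oscillation*. The usual power counting gives the strong coupling scale

$$E_*\sim\rho^{1/4}\sim\sqrt{HM_P}.\tag{4.9}$$

This is the scale found for slow-roll inflation in [9]. It stays far above $H$, and it exceeds $m$ as long as the amplitude of the oscillations exceeds $m$.

## 5 Origin in Supergravity with Linear Supersymmetry

The nilpotent constraint is the large curvature limit of a theory with $K\supset-\zeta(S\bar S)^2$ [3]. We now ask whether a theory regular at $F^S=0$ can also arise as a limit of a two-derivative model. As in [12], the inflaton partner will be removed together with $s$.

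### 5.1 When the large curvature limit exists

Let $B=-i(\Phi-\bar\Phi)$, with first component $\beta$, so that the inflaton is ${\rm Re}\,\phi$. The most general quartic term invariant under shifts of the inflaton and phase rotations of $S$ is

$$K=S\bar S+\tfrac12B^2-Q,\qquad Q=\zeta_1(S\bar S)^2+\zeta_2\,S\bar SB^2+\zeta_3B^4 .\tag{5.1}$$

We take $\zeta_1,\zeta_3>0$ and $\zeta_2\geq0$. This is the model of [12], whose couplings are $\zeta_1=1/4\Lambda_S^2$, $\zeta_2=1/2\Lambda_{S\phi}^2$ and $\zeta_3=1/24\Lambda_\phi^2$. We send the $\zeta_i$ to infinity at fixed ratios. In this subsection we work in the rigid limit, at fourth order in the fermions.

The fields $s$, $\beta$ and $F^\Phi$ are at least quadratic in the fermions. To this order, $[Q]_D$ can be computed from the truncated superfields

$$S=s+\sqrt2\,\theta G+\theta^2F,\qquad B=\beta+\sqrt2\,\theta\psi+\sqrt2\,\bar\theta\bar\psi+2\,\theta\sigma^\mu\bar\theta\,v_\mu ,\tag{5.2}$$

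where $F=F^S$, $\psi=-i\chi$ and $v_\mu=\partial_\mu{\rm Re}\,\phi$. Indeed, a retained component of degree $n$ in $\theta$ has order $2-n$ in the fermions, and every omitted component has higher order. A product of four retained components of total degree four has order $8-4=4$.

No derivatives act on $s$ or $\beta$ in (5.2). Integrating them out therefore replaces $[Q]_D$ by its stationary value $R$, and

$$\mathcal L_4=-R+O(\zeta^0).$$

The Berezin integral is invariant under $\theta\to\theta+\epsilon$. This translation shifts $s$ and $\beta$, and sends

$$G\to G+\sqrt2F\epsilon,\qquad\psi\to\psi+\sqrt2\,\sigma\cdot v\,\bar\epsilon .$$

It does not change $R$. For $F\neq0$ we may thus set $G=0$, provided that $\psi$ is replaced by $\tilde\psi/\bar F$, where

$$\tilde\psi=\bar F\psi-\sigma\cdot v\,\bar G .\tag{5.3}$$

We use the identities

$$(\theta\psi)^2=-\tfrac12\theta^2\psi^2,\qquad(\theta\psi)(\bar\theta\bar\psi)=-\tfrac12(\theta\sigma^\mu\bar\theta)(\psi\sigma_\mu\bar\psi),\qquad(\theta\sigma^\mu\bar\theta)(\theta\sigma^\nu\bar\theta)=-\tfrac12\eta^{\mu\nu}\theta^2\bar\theta^2 .$$

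With $G=0$ and $X=-v^2$, they give

$$\begin{aligned}
[(S\bar S)^2]_D&=4|F|^2|s|^2,\\
[S\bar SB^2]_D&=2X|s|^2+|F|^2\beta^2-F\bar s\,\bar\psi^2-\bar Fs\,\psi^2,\\
[B^4]_D&=12X\beta^2+24\beta\,\psi\sigma\cdot v\,\bar\psi+6\psi^2\bar\psi^2 .
\end{aligned}\tag{5.4}$$

The coefficients of $|s|^2$ and $\beta^2$ in $[Q]_D$ are

$$\mu_s=4\zeta_1|F|^2+2\zeta_2X,\qquad\mu_\beta=\zeta_2|F|^2+12\zeta_3X ,\tag{5.5}$$

in agreement with [12]. Completing the squares, and using $(\psi\sigma\cdot v\,\bar\psi)^2=\frac12X\psi^2\bar\psi^2$, we find

$$R=\Big(6\zeta_3-\frac{72\zeta_3^2X}{\mu_\beta}-\frac{\zeta_2^2|F|^2}{\mu_s}\Big)\psi^2\bar\psi^2=\zeta_2|F|^2\Big(\frac{6\zeta_3}{\mu_\beta}-\frac{\zeta_2}{\mu_s}\Big)\psi^2\bar\psi^2 .$$

Now $6\zeta_3\mu_s-\zeta_2\mu_\beta=(24\zeta_1\zeta_3-\zeta_2^2)|F|^2$. Restoring $G$ by (5.3) gives

$$R=\frac{\zeta_2\,\big(24\zeta_1\zeta_3-\zeta_2^2\big)}{\mu_s\,\mu_\beta}\;\tilde\psi^2\,\bar{\tilde\psi}^2 .\tag{5.6}$$

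By continuity, this also holds at $F=0$ whenever $\mu_s\mu_\beta\neq0$.

The spinor $\tilde\psi$ is invariant under the shift of the goldstino, so it is the physical fermion that remains after the super-Higgs effect. Its contact interaction (5.6) has nonzero on-shell matrix elements, and it grows linearly with the curvature.

*The four-fermion action has a finite large curvature limit if and only if $\zeta_2=0$ or $\zeta_2^2=24\zeta_1\zeta_3$.*

The first branch gives $S^2=0$ and $B^3=0$. On it $\mu_s$ vanishes at $F=0$, so it is singular at the exit from inflation. On the second branch, which in the notation of [12] is $\Lambda_{S\phi}^4=\Lambda_S^2\Lambda_\phi^2$, we can write

$$Q=\zeta\big[B^4+12\kappa^2S\bar SB^2+6\kappa^4(S\bar S)^2\big],\qquad\mu_s=2\kappa^2\mu_\beta=24\zeta\kappa^2\big(\kappa^2|F|^2+X\big).\tag{5.7}$$

For $\kappa=1$, both squared masses are proportional to $\zeta\rho$ throughout the oscillations. Away from these two branches the bilinears still obey the quintic constraints, but their scattering amplitudes diverge in the limit.

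### 5.2 Three cubic constraints

The special ratios in (5.7) have a simple explanation. With $\omega=e^{2\pi i/3}$, define

$$Y_k=-i\Phi+\kappa\,\omega^kS,\qquad\Sigma_k=Y_k+\bar Y_k,\qquad k=0,1,2 .\tag{5.8}$$

Then

$$\frac13\sum_k\Sigma_k^4=B^4+12\kappa^2S\bar SB^2+6\kappa^4(S\bar S)^2+4\kappa^3B\big(S^3+\bar S^3\big).\tag{5.9}$$

The last term has no D-component for the superfields (5.2), because $B$ has no $\theta^2$ or $\bar\theta^2$ term there. So (5.9) gives the same four-fermion action as (5.7). We can take its limit exactly, in supergravity.

Consider the ordinary two-derivative theory

$$\mathcal N=-X^0\bar X^0\Big(3e^{-K_0/3}+\frac\zeta3\sum_k\Sigma_k^4\Big),\qquad\mathcal W=(X^0)^3Sf(\Phi),\tag{5.10}$$

where $K_0$ is of the form (1.1). In the gauge $X^0=1$, the off-shell action is linear in $\zeta$. Each of the three new terms is separately invariant under local supersymmetry, so each can be evaluated in its own gauge.

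For the $k$-th term we use the gauge in which the fermion of $Y_k$ vanishes. Let $y_k$ be the scalar of $Y_k$, and let $\tau_k$ be the first component of $\Sigma_k$ in this gauge. Then

$$\Sigma_k=\tau_k+\Sigma_k^{(2)}+O(\theta^3),\qquad\Sigma_k^{(2)}=\theta^2F^{Y_k}+\bar\theta^2\bar F^{Y_k}-2\,\theta\sigma^\mu\bar\theta\,\partial_\mu{\rm Im}\,y_k ,$$

$$\big(\Sigma_k^{(2)}\big)^2=2U_k\,\theta^2\bar\theta^2,\qquad U_k=|F^{Y_k}|^2-(\partial\,{\rm Im}\,y_k)^2 .\tag{5.11}$$

At $s=\beta=0$, the determinant (2.2) of $Y_k$ is $U_k^2$. By sec. 2.1, the gauge exists near this locus if $U_k\neq0$. The D-term is linear in the components of a multiplet, and so

$$[\Sigma_k^4]_D=12\,U_k\tau_k^2+O(\tau_k^3),\tag{5.12}$$

where derivatives of $\tau_k$ count as powers of $\tau_k$.

In terms of the original fields,

$$\tau_k=\beta+\kappa(\omega^ks+\bar\omega^k\bar s)+\text{fermionic terms}.$$

The change of variables from $(s,\bar s,\beta)$ to $(\tau_0,\tau_1,\tau_2)$ is therefore invertible order by order in the fermions. Setting $\tau_k=\hat\tau_k/\sqrt\zeta$, we obtain

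$$\mathcal L=\mathcal L_0\big|_{\tau_k=0}-4\sum_k e_kU_k\,\hat\tau_k^2+O(\zeta^{-1/2}).\tag{5.13}$$

Here $\mathcal L_0$ is the Lagrangian at $\zeta=0$, and $e_k$ is the vierbein determinant in the $k$-th gauge. In the limit, the $\hat\tau_k$ are auxiliary fields whose equations are $\hat\tau_k=0$.

It remains to write this condition with superfields. If $\tau_k=0$, then $\Sigma_k$ starts at order $\theta^2$, and $\Sigma_k^3=0$. Conversely, the first component of $\Sigma_k^3=0$ shows that $\tau_k$ has no purely bosonic part. The $\theta^2\bar\theta^2$ component is $\tau_k\big(6U_k+O(\tau_k)\big)$, so $\tau_k=0$.

*To all orders in the fermions, the limit $\zeta\to\infty$ of the supergravity (5.10) is finite. It is the theory $(K_0,W)$ with the constraints*

$$\Sigma_0^3=\Sigma_1^3=\Sigma_2^3=0 .\tag{5.14}$$

Each of these is a cubic constraint of the type studied in [10]. Together they remove $s$ and $\beta$, and leave the inflaton, both fermions and both auxiliary fields.

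On homogeneous solutions $F^\Phi=0$, so $U_k=\kappa^2|F^S|^2+\dot\phi^2$ for all $k$. This is positive whenever $\rho>0$. The theory (5.14) is thus regular through the exit from inflation.

## 6 Discussion

The nilpotent constraint ties the removal of the sgoldstino to one auxiliary field. We have shown that in the two-superfield models of [1] it is enough for supersymmetry to be completely broken at each point. For replacements of the form (3.1), this condition is also necessary.

The constraint (1.5), with the choice (3.6), realizes this maximal domain. It reproduces the nilpotent theory during inflation and continues it through all zeros of $F^S$, with no change in the superpotential or in the bosonic predictions. For general matter couplings it is regular on every expanding flat FLRW solution. The simpler choice (4.1) gives a complete two-derivative action in closed form.

We also found that the large curvature limit of [12] is finite and regular at the exit from inflation only when its three couplings obey one relation. The constraints (5.14) give an exact supergravity realization of this case.

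Our analysis is at tree level, and we have not studied whether that relation is stable under quantum corrections. Different choices of $\lambda$ give different four-fermion interactions. The choice (3.6) has higher-derivative fermionic couplings once $w_\Phi\neq0$, and must be treated as an effective theory. We established a two-derivative origin only for (5.14), which also removes the inflaton partner, and we do not claim a brane origin for the new constraints.

Finally, the scale (4.9) tends to zero as a supersymmetric vacuum is approached, and the points (3.8) may be reached if the inflaton fragments during preheating. By sec. 3.1, no other constraint of the form (3.1) avoids these singularities. In those regimes the sgoldstino has to be restored, unless another sector breaks supersymmetry.

## References

[1] S. Ferrara, R. Kallosh and A. Linde, "Cosmology with nilpotent superfields," arXiv:1408.4096.

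[2] I. Antoniadis, E. Dudas, S. Ferrara and A. Sagnotti, "The Volkov–Akulov–Starobinsky supergravity," arXiv:1403.3269.

[3] M. Roček, Phys. Rev. Lett. 41 (1978) 451; Z. Komargodski and N. Seiberg, "From linear SUSY to constrained superfields," arXiv:0907.2441.

[4] R. Kallosh and A. Linde, "Inflation and uplifting with nilpotent superfields," arXiv:1408.5950.

[5] G. Dall'Agata and F. Zwirner, "On sgoldstino-less supergravity models of inflation," arXiv:1411.2605.

[6] E. Bergshoeff, D. Freedman, R. Kallosh and A. Van Proeyen, arXiv:1507.08264; F. Hasegawa and Y. Yamada, arXiv:1507.08619; R. Kallosh and T. Wrase, arXiv:1509.02137.

[7] R. Kallosh and A. Linde, "Streamlined supergravity," arXiv:2511.15815.

[8] R. Kallosh, L. Kofman, A. Linde and A. Van Proeyen, hep-th/0006179; H. P. Nilles, M. Peloso and L. Sorbo, hep-th/0103202.

[9] Y. Kahn, D. Roberts and J. Thaler, arXiv:1504.05958; L. Delacrétaz, V. Gorbenko and L. Senatore, arXiv:1610.04227.

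[10] Y. Aldabergenov, A. Chatrabhuti and H. Isono, "Nilpotent superfields for broken abelian symmetries," Eur. Phys. J. C 81 (2021) 523; Y. Aldabergenov, I. Antoniadis, A. Chatrabhuti and H. Isono, "Aspects of cubic nilpotent superfields," arXiv:2304.04020.

[11] T. Terada, "Minimal supergravity inflation without slow gravitino," arXiv:2104.05731.

[12] S. Aoki and T. Terada, "Constrained superfields in dynamical background," arXiv:2111.04511.

[13] E. Dudas, G. von Gersdorff, D. Ghilencea, S. Lavignac and J. Parmentier, "On non-universal Goldstino couplings to matter," arXiv:1106.5792.

[14] E. Ivanov and A. Kapustnikov, J. Phys. A 11 (1978) 2375; N. Cribiori, G. Dall'Agata and F. Farakos, arXiv:1704.07387.

[15] G. Dall'Agata, E. Dudas and F. Farakos, "On the origin of constrained superfields," arXiv:1603.03416; I. Bandos, M. Heller, S. Kuzenko, L. Martucci and D. Sorokin, arXiv:1608.05908.

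[16] J. Wess and J. Bagger, *Supersymmetry and Supergravity*, Princeton University Press, 1992.

[17] J. Khoury, J.-L. Lehners and B. Ovrut, arXiv:1012.3748; M. Koehn, J.-L. Lehners and B. Ovrut, arXiv:1207.3798.

[18] D. Freedman and A. Van Proeyen, *Supergravity*, Cambridge University Press, 2012.

[19] E. Dudas, M. Garcia, Y. Mambrini, K. Olive, M. Peloso and S. Verner, "Slow and safe gravitinos," arXiv:2104.03749; E. Kolb, A. Long, E. McDonough, S. Verner and J. Wang, "Cosmological gravitational particle production in supergravity," arXiv:2612.17657.
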